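\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Id}{Id}
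\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Almost sure scattering for NLS on $\R^d$, $d\ge5$]
{On the almost sure scattering for the energy-critical nonlinear Schr\"odinger equations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing energy-critical nonlinear Schr\"odinger equation on $\R^d$, $d\ge5$, with initial data below the energy space. We prove almost sure global well-posedness and scattering with respect to the Wiener randomization of an arbitrary function in $H^s(\R^d)$, where $s>\frac{d-4}{d-2}$ for $d\ge6$ and $s>\frac9{13}$ for $d=5$. No symmetry, decay, or smallness is assumed. The proof also gives deterministic large data scattering in the modulation spaces $M^s_{2,1}$. The main ingredient is a global space-time bound on the gradient of the nonlinear part which is polynomial in its energy.
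\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The energy-critical equation with random data}
Our subject is the defocusing energy-critical nonlinear Schr\"odinger equation (NLS) on $\R^d$, $d\ge5$:
\begin{equation}\label{NLS}
i\dt u+\Delta u=\N(u):=|u|^\theta u,\qquad \theta=\frac4{d-2}.
\end{equation}
Its flow conserves the $L^2$-norm and the energy
\[
E(u)=\frac12\int|\nb u|^2dx+\frac1{2+\theta}\int|u|^{2+\theta}dx.
\]
Vi\c{s}an \cite{V} proved that all solutions of finite energy are global and scatter. In $H^s(\R^d)$ with $s<1$, the equation is supercritical and ill-posed \cite{CCT}. Following Bourgain \cite{Bo96} and Burq-Tzvetkov \cite{BT}, one asks whether the conclusion of \cite{V} survives for typical data of such regularity.

On $\R^d$, the standard way to produce typical data is the Wiener randomization \cite{ZF,LM,BOP1,BOP2}. Fix a smooth function $\psi$, supported in $[-1,1]^d$, whose integer translates sum to $1$, and put
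\begin{equation}\label{rand}
\phi^\omega=\sum_{n\in\Z^d}g_n(\omega)\psi(D-n)\phi.
\end{equation}
Here the real and imaginary parts of the $g_n$ form a family of independent mean zero random variables $X$ with $\mathbb E e^{tX}\le e^{Ct^2}$, $t\in\R$, for a common constant $C$. Gaussian and Bernoulli variables are examples. For these, $\phi^\omega$ is almost surely no more differentiable than $\phi$.

Oh-Okamoto-Pocovnicu \cite{OOP} treated \eqref{NLS} with the data \eqref{rand} for $d=5,6$. They proved almost sure local well-posedness for $s>1-\frac1d$, and almost sure global well-posedness for $s>\frac{63}{68}$ and $s>\frac{20}{23}$, respectively. Their energy bound grows in time, and scattering was left open.

The almost sure scattering results for the energy-critical NLS in the literature either impose symmetry or change the randomization. Killip-Murphy-Vi\c{s}an \cite{KMV} and Dodson-L\"uhrmann-Mendelson \cite{DLM} considered radial $\phi$ on $\R^4$. Spitz \cite{Sp} ($d=4$) and Marsden \cite{Mar} ($d>6$) randomized in the physical and angular variables as well. Shen-Soffer-Wu \cite{SSW} ($d=3,4$) replaced the unit cubes by cubes which shrink at high frequencies. In each case, the modification gives the linear solution additional derivatives in space-time Lebesgue norms. No such gain is available for \eqref{rand} with general $\phi$.

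\subsection{Almost sure scattering below the energy space}
We prove almost sure scattering for the randomization \eqref{rand} itself in all dimensions $d\ge5$. Let $S(t)=e^{it\Delta}$ and
\[
s_d=\frac9{13}\ \text{ when }d=5,\qquad\qquad s_d=\frac{d-4}{d-2}\ \text{ when }d\ge6.
\]

\begin{theorem}\label{THM:1}
Let $d\ge5$, $s_d<s<1$, and $\phi\in H^s(\R^d)$. Then, \eqref{NLS} with the initial data $\phi^\omega$ is almost surely globally well-posed and its solution scatters.

More precisely, for almost every $\omega$, the following statements hold with $f=\phi^\omega$ and every $w_0\in H^1(\R^d)$.
\begin{itemize}
\item[(i)] There is a solution $u\in S(t)f+C(\R;H^1(\R^d))$ to \eqref{NLS} with $u(0)=f+w_0$. It is unique in this class on every time interval containing $0$.
\item[(ii)] We have $u\in L^{\frac{2(d+2)}{d-2}}(\R\times\R^d)$, and there exist $w_\pm\in H^1(\R^d)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-S(t)(f+w_\pm)\|_{H^1}=0.
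\]
\item[(iii)] The finite energy solutions with the data $\PP_{\le L}f+w_0$ converge to $u$ in $L^\infty(\R;L^2(\R^d))$ as $L\to\infty$. Here $\PP_{\le L}$ is the Littlewood-Paley projector.
\end{itemize}
\end{theorem}

For $d=5,6$, the ranges $s>\frac9{13}$ and $s>\frac12$ are larger than those of both the local and the global theory in \cite{OOP}. The proof also has a deterministic consequence. Let $M^s_{2,1}$ be the modulation space with the norm $\sum_n\jb n^s\|\psi(D-n)f\|_{L^2}$. It is not contained in $H^{s'}$ for any $s'>s$.

\begin{theorem}\label{THM:2}
Let $d\ge5$ and $s_d<s<1$. Then, the statements \textup{(i)--(iii)} hold for every $f\in M^s_{2,1}(\R^d)$ and every $w_0\in H^1(\R^d)$.
\end{theorem}

\begin{remark}
For $d\ge6$, we have $s_d=1-\frac\theta2$. The following heuristic suggests that this is the limit for solutions with a nonlinear part in $H^1$. Let a wave packet of unit width, frequency $N$, and amplitude $N^{-s}$ run along a tube of length $N$ on which $|w_0|\sim N^{-\frac12}$. In unit time its phase is shifted by $N^{-\frac\theta2}$, which is a change of size $N^{s_d-s}$ in $H^1$. We do not prove optimality here, and we do not expect $s_5$ to be optimal. With the stronger randomization of \cite{Mar}, the known threshold is lower than $s_d$ when $d\ge9$.
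\end{remark}

\subsection{Strategy of the proof}
Write $u=z+v$, where $z$ is the high frequency part of the linear solution. As in \cite{BOP2,OOP,KMV}, the central issue is to bound the energy of $v$. Its increment contains the term
\begin{equation}\label{intro}
\int_\R\int_{\R^d}|u|^\theta|\nb z||\nb v|\,dxdt.
\end{equation}
There are two obstacles. The function $z$ has only $s<1$ derivatives. Moreover, $\theta<1$ for $d>6$, and then Strichartz bounds on $u$ and $\nb z$ do not place $|u|^\theta\nb z$ in $L^1_tL^2_x$ globally in time. Some decay in time must therefore come from $\nb v$. The Strichartz bounds provided by \cite{V} grow far too quickly with the energy to be of use. We proceed in three steps.

First, we use a Morawetz estimate which controls $u$ in $L^{2+\theta+\frac2d}_{t,x}$ by its $H^{\frac12+}$-norm (Lemma \ref{LEM:Mor}). The corresponding estimate in gas dynamics, and its link with the Monge-Amp\`ere equation, are due to Serre \cite{Se}. His theorem requires a nonnegative stress tensor, which NLS does not have, so we include a proof. This estimate serves as a tool, and we claim no priority for it.

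The Morawetz norm is supercritical and does not control the Strichartz norms of $\nb v$. The second and main step shows that it does control $\nb v$, polynomially, in the sum space $L^2_{t,x}+V^2_\Delta$ (Proposition \ref{PROP:lin}). The first summand accounts for concentration at small scales, and the second behaves like a free wave. The proof is a variant of the double Duhamel argument of \cite{CKSTT,Tao}.

Third, the mass of $u$ on unit cubes moves slowly, so on each unit time interval it has a time-independent majorant in $L^1_x$. Fast waves cross this majorant quickly, and a weighted $L^2$-estimate recovers $\frac\theta2$ derivatives in \eqref{intro} (Lemmas \ref{LEM:maj} and \ref{LEM:W}). See \cite{RV,KS} for related weighted estimates. We then close the energy estimate by the high-low decomposition of \cite{Bo98}, which was used with random data in \cite{CO,SSW}.

Section \ref{SEC:2} reduces both theorems to a deterministic statement. Section \ref{SEC:3} contains the function spaces and the bound in the sum space, and Section \ref{SEC:4} the Morawetz and weighted estimates. We prove the nonlinear estimates in Section \ref{SEC:5} and the energy bound in Section \ref{SEC:6}, and conclude in Section \ref{SEC:7}.

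\subsection*{Notation}
We write $\jb{f,g}=\int f\cdot\bar g\,dx$. For dyadic $N\ge1$, the symbol of $\PP_{\le N}$ is a smooth radial bump which equals $1$ for $|\xi|\le N$ and vanishes for $|\xi|\ge2N$. We set $\PP_1=\PP_{\le1}$ and $\PP_N=\PP_{\le N}-\PP_{\le N/2}$. The following exponents are fixed throughout:
\begin{gather*}
p=2+\theta=\frac{2d}{d-2},\qquad q_0=\frac{2(d+2)}d,\qquad q_1=\frac{2(d+2)}{d-2},\\
r=p+\frac2d,\qquad \kappa=\frac r\theta=\frac{(d+2)(d-1)}{2d}.
\end{gather*}
Note that $\frac d2<\kappa<\frac{d+2}2$ and $\kappa\ge\frac{14}5$. The real derivative $\N'$ of the nonlinearity satisfies
\begin{equation}\label{Hol}
|\N'(u)|\les|u|^\theta,\qquad|\N'(u)-\N'(v)|\les|u-v|^{\theta_0}(|u|+|v|)^{\theta-\theta_0},\qquad\theta_0=\min(\theta,1).
\end{equation}

\section{Probabilistic lemmas}\label{SEC:2}

Let $\mathfrak S$ be the set of pairs $(q,b)\in[2,\infty]^2$ with $\frac2q+\frac db\le\frac d2$. A pair is admissible if equality holds. Suppose that each $\widehat{f_j}$ is supported in a cube of side length $2$. Then, Minkowski's and Bernstein's inequalities and the Strichartz estimates \cite{KT} give
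\begin{equation}\label{sq}
\Big\|\Big(\sum_j|S(t)f_j|^2\Big)^{\frac12}\Big\|_{L^q_tL^b_x}\les\Big(\sum_j\|f_j\|_{L^2}^2\Big)^{\frac12},\qquad(q,b)\in\mathfrak S.
\end{equation}

\begin{definition}\label{DEF}
We call $f\in L^2(\R^d)$ \emph{$s$-dispersed} if there is a constant $C_*$ such that the functions $z_N=S(t)\PP_Nf$ have the following properties on $\R\times\R^d$.
\begin{itemize}
\item[(H1)] $\|z_N\|_{L^q_tL^b_x}\le C_*N^{-s}$ for all $N\ge1$ and $(q,b)\in\mathfrak S$.
\item[(H2)] For $N\ge2$, we have the pointwise bound
\[
|\nb z_N|\le\Sigma_N+\RR_N,\qquad\Sigma_N=\Big(\sum_j|S(t)f_{N,j}|^2\Big)^{\frac12}.
\]
Here each $\widehat{f_{N,j}}$ is supported in the intersection of $\{\frac N2\le|\xi|\le2N\}$ with a cube of side length $2$, and
\[
\sum_j\|f_{N,j}\|_{L^2}^2\le C_*^2N^{2-2s},\qquad\|\RR_N\|_{L^b_{t,x}}\le C_*N^{-s}\quad\text{for }q_0\le b\le7.
\]
\end{itemize}
\end{definition}

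By \eqref{sq} and Bernstein's inequality, these conditions imply
\begin{equation}\label{Sig}
\|\Sigma_N\|_{L^q_tL^b_x}+\|\nb z_N\|_{L^q_tL^b_x}\les N^{1-s},\qquad(q,b)\in\mathfrak S.
\end{equation}

\begin{theorem}\label{THM:3}
Let $d\ge5$ and $s_d<s<1$. If $f$ is $s$-dispersed and $w_0\in H^1(\R^d)$, then the statements \textup{(i)--(iii)} of Theorem \ref{THM:1} hold.
\end{theorem}

Theorems \ref{THM:1} and \ref{THM:2} follow from Theorem \ref{THM:3} and the next lemma.

\begin{lemma}
Let $0<s'<s<1$. If $\phi\in H^s$, then $\phi^\omega$ is almost surely $s'$-dispersed. Every $f\in M^s_{2,1}$ is $s$-dispersed.
\end{lemma}

\begin{proof}
Let $f=\phi^\omega$. We use the bound $\|\sum g_nc_n\|_{L^k(\Omega)}\les_k\|c_n\|_{\ell^2}$ for $2\le k<\infty$; see \cite[Lemma 3.1]{BT}. For $(q,b)\in\mathfrak S$ with $q,b\le k$, Minkowski's inequality and \eqref{sq} yield
\[
\big\|\|z_N\|_{L^q_tL^b_x}\big\|_{L^k(\Omega)}\les N^{-s}\|\phi\|_{H^s}.
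\]
The space-time Fourier support of $z_N$ lies in $\{|\tau|\le4N^2,\ |\xi|\le2N\}$. Hence, for $q_0\le b<\infty$ with $b\ge p$,
\[
\|z_N\|_{L^2_tL^\infty_x}\les N^{\frac db}\|z_N\|_{L^2_tL^b_x},\qquad\|z_N\|_{L^\infty_{t,x}}\les N^{\frac{d+2}b}\|z_N\|_{L^b_{t,x}}.
\]
Taking $b$ large, we see that $\sum_NN^{s'}\|z_N\|_{L^q_tL^b_x}$ has finite expectation for $(q,b)=(2,p)$, $(2,\infty)$, and $(\infty,\infty)$. The same is true for $(\infty,2)$ by unitarity. Interpolation between these four pairs gives (H1).

Let $\eps=s-s'$. Take as $f_{N,j}$ the functions $N^\eps\partial_i\PP_N\psi(D-n)\phi$, indexed by $j=(i,n)$, and let $\RR_N=|\nb z_N|\ind_{|\nb z_N|>\Sigma_N}$. At each point $(t,x)$, we have $\|\nb z_N\|_{L^k(\Omega)}\les_kN^{-\eps}\Sigma_N$. Therefore,
\[
\mathbb E\,\RR_N^7\le\Sigma_N^{7-k}\,\mathbb E|\nb z_N|^k\les_kN^{-\eps k}\Sigma_N^7
\]
for every $k\ge7$ (both sides vanish where $\Sigma_N=0$). With $k$ large, Minkowski's inequality and \eqref{sq} show that $\sum_NN\|\RR_N\|_{L^b_{t,x}}$ has finite expectation for $b=q_0$ and $b=7$. This proves (H2).

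Now let $f\in M^s_{2,1}$. Then (H1) follows from \eqref{sq} and the triangle inequality. Let $h_j$ run over the nonzero functions $\partial_i\PP_N\psi(D-n)f$, and put $a_j=\|h_j\|_{L^2}$ and $a=\sum a_j\les N^{1-s}$. By the Cauchy-Schwarz inequality, (H2) holds with $f_{N,j}=(a/a_j)^{\frac12}h_j$ and $\RR_N=0$.
\end{proof}

The rest of the paper is deterministic and is devoted to Theorem \ref{THM:3}.

\section{Function spaces and linear estimates}\label{SEC:3}

\subsection{Basic properties}
Let $I$ be a compact interval. For $y:I\to L^2$, write $\wt y(t)=S(-t)y(t)$. The space $V^2_\Delta(I)$ consists of the right-continuous functions for which
\[
\|y\|_{V^2_\Delta(I)}^2=\sup_{t\in I}\|y(t)\|_{L^2}^2+\sup_{t_0<\dots<t_n}\sum_{j=1}^n\|\wt y(t_j)-\wt y(t_{j-1})\|_{L^2}^2
\]
is finite. We recall the transference principle, which follows from the embedding $V^2_{\rm rc}\subset U^q$ for $q>2$; see \cite[Section 2]{HHK}. If $2<q<\infty$, $P$ is a bounded Fourier multiplier, and $\mathsf w(t,x)\ge0$, then
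\begin{equation}\label{trans}
\|\mathsf w\,Py\|_{L^q_tL^b_x}\les\|y\|_{V^2_\Delta(I)}\sup_{\|f\|_{L^2}=1}\|\mathsf w\,PS(t)f\|_{L^q_tL^b_x}.
\end{equation}
In particular, $V^2_\Delta(I)$ controls all admissible Strichartz norms with $q>2$. For $F$ in a finite sum of the dual spaces, define
\[
\|F\|_{Z(I)}=\sup_{\|y\|_{V^2_\Delta(I)}\le1}\Big|\int_I\jb{F,y}dt\Big|,\qquad\I[F](t)=\int_{\min I}^tS(t-t')F(t')dt'.
\]
For admissible $(q,b)$ with $q>2$, we have
\begin{equation}\label{Duh}
\|\I[F]\|_{V^2_\Delta(I)}\les\|F\|_{Z(I)}\les\|F\|_{L^{q'}_tL^{b'}_x}.
\end{equation}
For the first inequality, test $F$ against $\sum_j\ind_{I_j}S(t)\int_{I_j}S(-t')F(t')dt'$ with disjoint intervals $I_j$. Extending test functions by zero shows that $\|F\|_{Z(I')}\les\|F\|_{Z(I)}$ for $I'\subset I$. H\"older's and Sobolev's inequalities, with the admissible pairs whose time exponents are $q_0$ and $q_1$, give
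\begin{equation}\label{crit}
\|Vy\|_{L^{q_0'}_{t,x}}+\|Vy\|_{L^2_tL^{p'}_x}\les\|V\|_{L^{\frac{d+2}2}_{t,x}}\|y\|_{V^2_\Delta(I)},\qquad\|w\|_{L^{q_1}_{t,x}}\les\|\nb w\|_{V^2_\Delta(I)}.
\end{equation}

We use two results on the finite energy problem.

\begin{lemma}\label{LEM:known}
\textup{(i) (\cite{V})} If $u_0\in H^1$ and $\|\nb u_0\|_{L^2}\le R$, then \eqref{NLS} has a unique global solution $u\in C(\R;H^1)$ with data $u_0$. It satisfies $\|u\|_{L^{q_1}(\R\times\R^d)}\le\Lambda(R)$, and $u$ and $\nb u$ belong to all admissible Strichartz spaces.

\textup{(ii) (\cite[Theorem 1.4]{TV})} Given $R,\Lambda>0$, there is $\eps_1>0$ with the following property. Let $I$ be compact and let $v\in C(I;H^1)$ solve $i\dt v+\Delta v=\N(v)+e$, where
\[
\|\nb v\|_{L^\infty_tL^2_x}\le R,\qquad\|v\|_{L^{q_1}_{t,x}}\le\Lambda,\qquad\|\nb e\|_{L^2_tL^{p'}_x}\le\eps_1.
\]
Then, the solution $u$ to \eqref{NLS} which agrees with $v$ at $t=\min I$ satisfies $\|u-v\|_{L^{q_1}(I\times\R^d)}\le\frac12$.
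\end{lemma}

Below, an \emph{$H^1$-solution} means a solution as in (i).

\subsection{Large supercritical potentials}
Our main space is
\[
Y(I)=L^2(I\times\R^d)+V^2_\Delta(I)
\]
with the usual norm of a sum. Let $\frac1a=\frac12+\frac1\kappa$ and $\gamma=\frac d\kappa\in(1,2)$. The dispersive estimate reads $\|S(t)\|_{L^a\to L^{a'}}\les|t|^{-\gamma}$. The space $L^2_tL^a_x$ is not a dual Strichartz space, and a forcing term in it does not give a bound in $L^\infty_tL^2_x$. If such a bound is known for another reason, however, it improves to a bound in $Y(I)$.

\begin{lemma}\label{LEM:DD}
Let $y\in C(I;L^2)$ solve $i\dt y+\Delta y=H$. Then, uniformly in $I$,
\[
\|y\|_{Y(I)}\les\|y\|_{L^\infty_tL^2_x}+\|H\|_{L^2_tL^a_x}.
\]
\end{lemma}

\begin{proof}
Normalize the right-hand side to be $1$. Outside $I$, extend $H$ by zero and $\wt y$ by constants. Let $h(t)=\|H(t)\|_{L^a}$, and let $\delta_J$ be the increment of $\wt y$ over an interval $J$. The Duhamel formula and the dispersive estimate give
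\[
|\jb{\delta_J,\delta_{J'}}|\les\int_J\int_{J'}|t-t'|^{-\gamma}h(t)h(t')\,dt'dt.
\]
(To justify this, apply $\PP_{\le L}$ and let $L\to\infty$.)

For $0<\ell\le1$ and $\tau\in[0,\ell)$, let $D(\tau,\ell)$ be the integral of $|t-t'|^{-\gamma}h(t)h(t')$ over the pairs $(t,t')$ which are separated by a point of the grid $\tau+\ell\Z$. If $J_1,\dots,J_n$ are consecutive intervals with endpoints in this grid, then $\sum_j\delta_{J_j}$ is a single increment of $\wt y$. Hence,
\begin{equation}\label{DD1}
\sum_j\|\delta_{J_j}\|_{L^2}^2=\Big\|\sum_j\delta_{J_j}\Big\|_{L^2}^2-\sum_{j\ne j'}\jb{\delta_{J_j},\delta_{J_{j'}}}\les1+D(\tau,\ell).
\end{equation}
A given pair is separated for a set of $\tau$ of measure $\min(\ell,|t-t'|)$. Since $1<\gamma<2$, Young's inequality gives
\begin{equation}\label{DD2}
\int_0^\ell D(\tau,\ell)d\tau\le\|h\|_{L^2}^2\int_\R\min(\ell,|t|)|t|^{-\gamma}dt\les\ell^{2-\gamma}.
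\end{equation}
Apply \eqref{DD1} to the cells of the grid and integrate in $\tau$. This yields
\begin{equation}\label{DD3}
\int_\R\|\wt y(t)-\wt y(t-\ell)\|_{L^2}^2dt\les1,\qquad0<\ell\le1.
\end{equation}

Now let $y^\tau(t)=S(t)\wt y(t_\tau)$, where $t_\tau$ is the largest point of $\tau+\Z$ not exceeding $t$. By \eqref{DD1}, we have $\|y^\tau\|_{V^2_\Delta(I)}^2\les1+D(\tau,1)$. For fixed $t$, the number $t-t_\tau$ is uniformly distributed in $[0,1)$ when $\tau$ is. Thus, \eqref{DD2} and \eqref{DD3} imply
\[
\int_0^1\Big(\|y-y^\tau\|_{L^2_{t,x}}^2+\|y^\tau\|_{V^2_\Delta(I)}^2\Big)d\tau\les1.
\]
A suitable choice of $\tau$ gives the required decomposition.
\end{proof}

\begin{proposition}\label{PROP:lin}
Let $y\in C(I;L^2)$ solve $i\dt y+\Delta y=\mathcal Vy+G$, where $G\in L^1(I;L^2)$ and $\mathcal V(t,x)$ is a real-linear map of norm at most $V(t,x)$. Suppose that $\int_I\int V^\kappa dxdt\le M$ with $M\ge1$. Then, uniformly in $I$,
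\[
\|y\|_{Y(I)}\les M^{\frac12}\big(\|y\|_{L^\infty_tL^2_x}+\|G\|_{Z(I)}\big).
\]
\end{proposition}

\begin{proof}
Divide $I$ into at most $M+1$ intervals $I_j$ on which $\iint V^\kappa\le1$. We have $\|y\|_{Y(I)}^2\les\sum_j\|y\|_{Y(I_j)}^2$. Indeed, in any partition, each $I_j$ contains endpoints of at most two increments which leave it. We may therefore assume that $M=1$.

Since $I$ is compact, $\|y\|_{Y(I)}$ is finite. Choose a decomposition $y=y_1+y_2$ with
\[
\|y_1\|_{L^2_{t,x}}+\|y_2\|_{V^2_\Delta(I)}\le2\|y\|_{Y(I)}.
\]
For small $\eta>0$, let $\mathcal B=\{t\in I:\|V(t)\|_{L^\kappa}>\eta\}$, and write $\mathcal Vy=H_1+H_2$ with
\[
H_1=\ind_{\mathcal B}\mathcal Vy+\ind_{\mathcal B^c}\mathcal Vy_1,\qquad H_2=\ind_{\mathcal B^c}\mathcal Vy_2.
\]
Since $\kappa>2$, we have $\int_{\mathcal B}\|V\|_{L^\kappa}^2dt\le\eta^{2-\kappa}$. Hence,
\[
\|H_1\|_{L^2_tL^a_x}\le\eta^{1-\frac\kappa2}\|y\|_{L^\infty_tL^2_x}+\eta\|y_1\|_{L^2_{t,x}}.
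\]
To estimate $H_2$, let $q=\frac4\gamma>2$, $\frac1b=\frac12-\frac1{2\kappa}$, and $\wt q=\frac2{2-\gamma}$. The pair $(q,b)$ is admissible, and $\wt q>\kappa$ because $2\kappa<d+2$. By \eqref{Duh} and H\"older's inequality,
\[
\|H_2\|_{Z(I)}\les\|\ind_{\mathcal B^c}V\|_{L^{\wt q}_tL^\kappa_x}\|y_2\|_{L^q_tL^b_x}\les\eta^{1-\kappa/\wt q}\|y_2\|_{V^2_\Delta(I)}.
\]
The function $y+i\I[H_2+G]$ solves the linear equation with the forcing term $H_1$. Applying Lemma \ref{LEM:DD} to it and using \eqref{Duh}, we obtain
\[
\|y\|_{Y(I)}\les\eta^{1-\frac\kappa2}\|y\|_{L^\infty_tL^2_x}+\|G\|_{Z(I)}+\eta^{1-\kappa/\wt q}\|y\|_{Y(I)}.
\]
The last term is absorbed when $\eta$ is sufficiently small.
\end{proof}

\section{Morawetz and weighted estimates}\label{SEC:4}

In this section, $\frac12<\sigma<1$, $I$ is a compact interval, and $u\not\equiv0$ is an $H^1$-solution with
\begin{equation}\label{M}
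\sup_{t\in I}\|u(t)\|_{H^\sigma}^2\le M.
\end{equation}
With $j=2\Im(\bar u\nb u)$, the standard local conservation laws hold in the sense of distributions:
\begin{equation}\label{cons}
\dt|u|^2+\dv j=0,\qquad\dt j+\dv\Big(4\Re(\nb u\otimes\nb\bar u)-D^2|u|^2+\tfrac4d|u|^p\Id\Big)=0.
\end{equation}

\begin{lemma}\label{LEM:mult}
Let $\beta\in C^1(\R^d;\R^d)$ satisfy $|\beta_k|\le\lambda$ and $\partial_k\beta_k\ge-\lambda$ for each $k$. Then, $|\int\beta\cdot j\,dx|\les\lambda M$ on $I$.
\end{lemma}

\begin{proof}
We may take $\lambda=1$ and work on a line parallel to the $x_k$-axis. On such a line, $\beta_k$ has variation at most $4$ on each unit interval. For $g\in H^\sigma(\R)$ and $|h|\le1$, it follows that
\[
\int|\beta_k(x+h)-\beta_k(x)|^2|g(x)|^2dx\les|h|\sum_{n\in\Z}\|g\|_{L^\infty(n,n+1)}^2\les|h|\|g\|_{H^\sigma}^2.
\]
Thus, $\|(\beta_kg)(\cdot+h)-\beta_kg\|_{L^2}\les|h|^{\frac12}\|g\|_{H^\sigma}$. Since $1-\sigma<\frac12$, this gives $\|\beta_kg\|_{H^{1-\sigma}}\les\|g\|_{H^\sigma}$, and hence $|\int\beta_k\bar gg'dx|\les\|g\|_{H^\sigma}^2$. Now integrate in the remaining variables.
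\end{proof}

\begin{lemma}\label{LEM:Mor}
We have $\displaystyle\int_I\int_{\R^d}|u|^rdxdt\les\|u(0)\|_{L^2}^{\frac2d}M$, uniformly in $I$.
\end{lemma}

\begin{proof}
{\bf Step 1: Regularization.}
Let $\lambda\ge1$ and $\T=\R^d/\lambda\Z^d$, and let $\eta_\eps$ be an even, nonnegative, compactly supported mollifier. For $F\in L^1(\R^d)$, put $[F]=\sum_{n\in\lambda\Z^d}(\eta_\eps*F)(\cdot+n)$. Define
\[
\rho=[|u|^2]+\eps,\qquad J=[j],\qquad K=[4\Re(\nb u\otimes\nb\bar u)],\qquad\Pi=\tfrac4d[|u|^p].
\]
These are smooth functions on $\T$, and $\rho,J$ are $C^1$ in time. By \eqref{cons},
\[
\dt\rho+\dv J=0,\qquad\dt J+\dv(K-D^2\rho+\Pi\Id)=0.
\]
For $\xi\in\R^d$, we have $\xi\cdot(\nb\rho+iJ)=[2\bar u\,\xi\cdot\nb u]$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{K}
K\ge\rho^{-1}(J\otimes J+\nb\rho\otimes\nb\rho).
\end{equation}

\smallskip\noindent
{\bf Step 2: The multiplier.}
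The mean of $\rho$ is the constant $m=\lambda^{-d}\|u(0)\|_{L^2}^2+\eps$. Since $\rho/m$ is smooth and positive with mean $1$, there is a unique smooth function $\Phi(t)$ on $\T$ with mean zero such that
\[
B:=\Id+D^2\Phi>0,\qquad\det B=\rho/m;
\]
see \cite{Li} and \cite{CL}. By the implicit function theorem, $\Phi$ is $C^1$ in time with values in $C^k(\T)$ for every $k$. The matrix $\rho B^{-1}$ is $m$ times the cofactor matrix of the Hessian $B$, so it is divergence free.

Let $\mathcal M(t)=\int_\T J\cdot\nb\Phi\,dx=\int_{\R^d}j\cdot(\eta_\eps*\nb\Phi)dx$. Since $\partial_k^2\Phi\ge-1$, periodicity gives $|\partial_k\Phi|\le\lambda$. Thus, $|\mathcal M(t)|\les\lambda M$ by Lemma \ref{LEM:mult}. Writing $D^2\Phi=B-\Id$, we have
\begin{equation}\label{Mor1}
\dt\mathcal M\ge\int_\T(K-D^2\rho+\Pi\Id):B\,dx+\int_\T J\cdot\nb\dt\Phi\,dx-CE(u).
\end{equation}

\smallskip\noindent
{\bf Step 3: Positivity.}
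Differentiating the equation for $\Phi$ in time gives $\dv(\rho B^{-1}\nb\dt\Phi)=-\dv J$. Testing with $\dt\Phi$, we find
\[
Q:=\int_\T\rho B^{-1}\nb\dt\Phi\cdot\nb\dt\Phi\,dx=-\int_\T J\cdot\nb\dt\Phi\,dx\le Q^{\frac12}\Big(\int_\T\frac{BJ\cdot J}\rho dx\Big)^{\frac12}.
\]
Hence, the second integral in \eqref{Mor1} is at least $-\int_\T\rho^{-1}BJ\cdot J\,dx$. This is compensated by the first term in \eqref{K}. The second term in \eqref{K} combines with $-D^2\rho$ to give $-\rho D^2\log\rho$.

Write $B^{-1}=(B^{ij})$ and sum over repeated indices. Since $\partial_k\partial_lB_{ij}=\partial_i\partial_jB_{kl}$,
\[
\partial_k\partial_l\log\rho=B^{ij}\partial_i\partial_jB_{kl}-\Gamma_{kl},\qquad\Gamma_{kl}=\tr(B^{-1}\partial_kB\,B^{-1}\partial_lB).
\]
Here $\Gamma$ is the Gram matrix of the symmetric matrices $B^{-\frac12}(\partial_kB)B^{-\frac12}$, so $\Gamma\ge0$. Integrating by parts and using $\partial_i(\rho B^{ij})=0$, we obtain
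\[
-\int_\T\rho\,D^2\log\rho:B\,dx=\int_\T\rho\,\big(\Gamma:B+B^{ij}\partial_iB_{kl}\partial_jB_{kl}\big)dx\ge0.
\]
Finally, $\tr B\ge d(\rho/m)^{\frac1d}$. Therefore, \eqref{Mor1} yields
\[
\int_I\int_\T\Pi\rho^{\frac1d}dxdt\les m^{\frac1d}\big(\lambda M+|I|E(u)\big).
\]
Let $\eps\to0$. By Fatou's lemma,
\[
\int_I\int_{[-\frac\lambda2,\frac\lambda2]^d}|u|^rdxdt\les\|u(0)\|_{L^2}^{\frac2d}\big(M+\lambda^{-1}|I|E(u)\big).
\]
It remains to let $\lambda\to\infty$.
\end{proof}

We next construct the majorant of the local mass. Let $\chi(x)=\jb x^{-2d}$ and define
\[
U(t)=(|u(t)|^2*\chi)^{\frac12},\qquad W_k(x)=\sup_{t\in I\cap[k,k+1)}U(t,x).
\]
If $I\cap[k,k+1)$ is empty, we put $W_k=0$. Set $W(t,x)=W_k(x)$ for $t\in[k,k+1)$.

\begin{lemma}\label{LEM:maj}
The function $W$ is positive on $I\times\R^d$ and satisfies
\begin{equation}\label{W1}
W_k(x)\les\jb{x-x'}^dW_k(x'),\qquad\|W_k\|_{L^2}^2\les M.
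\end{equation}
Moreover, $|u|^\mu*\chi\les W^\mu$ on $I\times\R^d$ for $0<\mu\le2$.
\end{lemma}

\begin{proof}
Positivity and the first bound follow from the form of $\chi$, and the last bound from H\"older's inequality. For real $g$ with $|g|\le1$, \eqref{cons} and Lemma \ref{LEM:mult} give
\[
\Big|\int g\,\dt(U^2)dx\Big|=\Big|\int j\cdot\nb(g*\chi)dx\Big|\les M.
\]
Thus, $\|\dt(U^2)\|_{L^1_x}\les M$. Since also $\|U^2\|_{L^1_x}\les M$, the fundamental theorem of calculus in $t$ gives $\|W_k^2\|_{L^1}\les M$.
\end{proof}

\begin{lemma}\label{LEM:W}
Let $\frac4{d-1}<\mu\le2$ and $N\ge1$. If $\widehat f$ is supported in $\{\frac N8\le|\xi|\le8N\}$, then
\[
\int_\R\int_{\R^d}W^\mu|S(t)f|^2dxdt\les\Big(\frac MN\Big)^{\frac\mu2}\|f\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Let $P$ have the symbol $\varphi(|\xi|/N)$, where $\varphi$ is a real smooth function supported in $[\frac1{16},16]$ and equal to $1$ on $[\frac18,8]$. Let $\mathcal K(t,x)$ be the kernel of $S(t)P^2$. Let $T_{kl}$ be the space-time convolution with $\mathcal K$, viewed as an operator from $L^2([l,l+1)\times\R^d)$ to $L^2([k,k+1)\times\R^d)$. Clearly, $\|T_{kl}\|\les1$. We claim that
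\begin{equation}\label{cube}
\|\ind_QT_{kl}\ind_{Q'}\|\les N^{-1}\jb{k-l}^{-\frac{d-1}2}
\end{equation}
for all unit cubes $Q,Q'\subset\R^d$.

Let $h=|k-l|$. For $h\le2$, \eqref{cube} follows from the local smoothing estimate $\|S(t)Pf\|_{L^2(\R\times Q)}\les N^{-\frac12}\|f\|_{L^2}$ of \cite{CS} and its dual. Let $h\ge3$. We may assume that $Nh\ge1000d$, since otherwise the trivial bound suffices. If $\dist(Q,Q')\le\frac{Nh}{100}$, then the phase $x\cdot\xi-t|\xi|^2$ has a $\xi$-gradient of size $\gtrsim Nh$ for the relevant $(t,x)$. Integration by parts gives $|\mathcal K|\les N^d(N^2h)^{-2d}$, which implies \eqref{cube}.

Suppose that $\dist(Q,Q')>\frac{Nh}{100}$. We discard the time cutoffs and apply Plancherel's theorem in $t$. In polar coordinates, the Fourier transform of $\mathcal K(\cdot,x)$ at the frequency $-\nu^2$, $\nu>0$, is a constant multiple of
\[
\varphi(\nu/N)^2\,\nu^{d-2}\int_{\mathbb S^{d-1}}e^{i\nu x\cdot\zeta}d\zeta,
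\]
and it vanishes at positive frequencies. By stationary phase, it is bounded by
\[
CN^{d-2}(N|x|)^{-\frac{d-1}2}\les N^{-1}h^{-\frac{d-1}2}\qquad\text{for }x\in Q-Q'.
\]
This proves \eqref{cube}.

By \eqref{W1}, we have $\sum_Q\sup_QW_k^2\les M$, where $Q$ runs over a tiling by unit cubes. Hence, \eqref{cube} and the Cauchy-Schwarz inequality give
\[
\|W_kT_{kl}W_l\|\les MN^{-1}\jb{k-l}^{-\frac{d-1}2}.
\]
The three lines lemma, applied to $W_k^\zeta T_{kl}W_l^\zeta$ on $0\le\Re\zeta\le1$, yields
\[
\|W_k^{\frac\mu2}T_{kl}W_l^{\frac\mu2}\|\les(M/N)^{\frac\mu2}\jb{k-l}^{-\frac{(d-1)\mu}4}.
\]
The right-hand side is summable in $k-l$. The lemma follows from Schur's test and the $TT^*$ argument.
\end{proof}

\section{Nonlinear estimates}\label{SEC:5}

From now on, $s_d<s<1$, $f$ is $s$-dispersed, and $z_N,\Sigma_N,\RR_N$ are as in Definition \ref{DEF}. In this section, implicit constants may depend on $d,s,\sigma,C_*$, and an upper bound for $\|u(0)\|_{L^2}$. They do not depend on $I$, $M$, or $N$. All space-time norms are taken on $I\times\R^d$.

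\begin{proposition}\label{PROP:non}
There is $c=c(d,s)\in(0,s]$ with the following property. Let $u$ be an $H^1$-solution satisfying \eqref{M} with $M\ge1$. Then, for $N\ge16$, the function $G_N=\N'(u)\nb z_N$ satisfies
\begin{equation}\label{non1}
\|G_N\|_{L^2_{t,x}}+\|G_N\|_{Z(I)}\les N^{-c}M^{\frac12}.
\end{equation}
When $d=5$, we also have
\begin{equation}\label{non2}
\big\||u|^\theta\nb z_N\big\|_{L^2_{t,x}\cap L^{q_0'}_{t,x}}+\big\||u|^{\frac\theta2}\nb z_N\big\|_{L^2_{t,x}}\les N^{-c}M^{\frac12}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $u\not\equiv0$. By Lemma \ref{LEM:Mor}, the function $V=|u|^\theta$ satisfies
\begin{equation}\label{Vk}
\|V\|_{L^\kappa_{t,x}}\les M^{\frac1\kappa}\le M^{\frac12}.
\end{equation}
Define $b_0$ by $\frac1{b_0}=\frac1{q_0'}-\frac1\kappa$. Since $\frac{14}5\le\kappa<\frac{d+2}2$, the numbers $\frac1{b_0}$, $\frac12-\frac1\kappa$, and $\frac12-\frac1{2\kappa}$ all lie in $[\frac17,\frac1{q_0}]$. Hence, for any $V\ge0$ satisfying \eqref{Vk}, H\"older's inequality with (H2) and \eqref{Sig} gives
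\begin{align}
\|V\RR_N\|_{L^2_{t,x}\cap L^{q_0'}_{t,x}}+\|V^{\frac12}\RR_N\|_{L^2_{t,x}}&\les N^{-s}M^{\frac12},\label{rem}\\
\|V\Sigma_N\|_{L^{q_0'}_{t,x}}+\|V\nb z_N\|_{L^{q_0'}_{t,x}}&\les N^{1-s}M^{\frac1\kappa}.\label{crude}
\end{align}
In particular, all contributions of $\RR_N$ below are acceptable.

Each $S(t)f_{N,j}$ is reproduced by convolution with a modulation of a fixed Schwartz function. By the Cauchy-Schwarz inequality, this implies
\begin{equation}\label{loc}
\Sigma_N^2\les\Sigma_N^2*\jb x^{-3d}.
\end{equation}
Therefore, Lemmas \ref{LEM:maj} and \ref{LEM:W} give, for $\frac4{d-1}<\mu\le2$,
\begin{equation}\label{key}
\iint|u|^\mu\Sigma_N^2\les\iint W^\mu\Sigma_N^2\les\Big(\frac MN\Big)^{\frac\mu2}N^{2-2s}.
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Case 1:} $d\ge6$.\quad
In this case, $\frac4{d-1}<\theta\le1$. By \eqref{key} with $\mu=2\theta$ and \eqref{rem},
\[
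\|G_N\|_{L^2_{t,x}}\les\big(N^{1-s-\frac\theta2}+N^{-s}\big)M^{\frac12}.
\]
This is acceptable because $s>1-\frac\theta2$. Fix $\delta\in(0,1)$ such that $1-s-(1-\delta)\frac\theta2<0$. For the $Z(I)$-norm, write
\[
G_N=G_N^{\rm hi}+G_N^{\rm lo},\qquad G_N^{\rm lo}=\big(\PP_{\le N/16}\N'(u)\big)\nb z_N.
\]

\smallskip\noindent
\underline{Subcase 1.a:} $G_N^{\rm hi}$.
By \eqref{Hol} and \eqref{M},
\[
\|\N'(u(\cdot+h))-\N'(u)\|_{L^{2/\theta}_x}\les\|u(\cdot+h)-u\|_{L^2_x}^\theta\les(|h|M)^{\frac\theta2}.
\]
Hence, $\|(1-\PP_{\le N/16})\N'(u)\|_{L^\infty_tL^{2/\theta}_x}\les(M/N)^{\frac\theta2}$. Let $\frac1b=\frac1{p'}-\frac\theta2$. Since $\frac4d\le\theta\le1$, we have $(2,b)\in\mathfrak S$. Thus, \eqref{Sig} gives
\[
\|G_N^{\rm hi}\|_{L^2_tL^{p'}_x}\les N^{1-s-\frac\theta2}M^{\frac12}.
\]
We interpolate this with the bound \eqref{crude} for $G_N^{\rm hi}$, using the weights $1-\delta$ and $\delta$. The resulting norm is dual to an admissible pair with $q>2$. By \eqref{Duh},
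\[
\|G_N^{\rm hi}\|_{Z(I)}\les N^{1-s-(1-\delta)\frac\theta2}M^{\frac12}.
\]

\smallskip\noindent
\underline{Subcase 1.b:} $G_N^{\rm lo}$.
This function has frequencies in $\{\frac N4\le|\xi|\le4N\}$. Let $P$ be a smooth projector which equals $1$ there and is supported in $\{\frac N8\le|\xi|\le8N\}$. Put $V=|\PP_{\le N/16}\N'(u)|$, which satisfies \eqref{Vk}. For $\|y\|_{V^2_\Delta(I)}\le1$, we have
\[
\Big|\int_I\jb{G_N^{\rm lo},y}dt\Big|\le\iint V(\Sigma_N+\RR_N)|Py|.
\]
The term with $\RR_N$ is bounded by \eqref{rem}.

Let $k_N$ be the absolute value of the kernel of $\PP_{\le N/16}$. Then $V^2\les|u|^{2\theta}*k_N$ and $k_N*\chi\les\chi$, so $V^2*\chi\les W^{2\theta}$ by Lemma \ref{LEM:maj}. By \eqref{W1} and \eqref{loc}, we also have $W^{-\theta}\Sigma_N^2\les(W^{-\theta}\Sigma_N^2)*\chi$. Together with \eqref{key}, these bounds give
\begin{equation}\label{lo1}
\iint V^2W^{-\theta}\Sigma_N^2\les\iint W^\theta\Sigma_N^2\les\Big(\frac MN\Big)^{\frac\theta2}N^{2-2s}.
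\end{equation}
Define $q>2$ by $\frac1q=\frac{1-\delta}2+\frac\delta{q_0}$. For free solutions, H\"older's inequality, Lemma \ref{LEM:W} with $\mu=\theta$, and the $L^{q_0}_{t,x}$-Strichartz estimate give
\begin{equation}\label{lo2}
\big\|W^{(1-\delta)\frac\theta2}Py\big\|_{L^q_{t,x}}\les\Big(\frac MN\Big)^{(1-\delta)\frac\theta4}.
\end{equation}
By \eqref{trans}, the same bound holds whenever $\|y\|_{V^2_\Delta(I)}\le1$. From \eqref{lo1}, \eqref{crude}, and \eqref{lo2}, we conclude that
\begin{align*}
\iint V\Sigma_N|Py|&\le\big\|W^{-\frac\theta2}V\Sigma_N\big\|_{L^2_{t,x}}^{1-\delta}\|V\Sigma_N\|_{L^{q_0'}_{t,x}}^\delta\big\|W^{(1-\delta)\frac\theta2}Py\big\|_{L^q_{t,x}}\\
&\les N^{1-s-(1-\delta)\frac\theta2}M^{\frac12}.
\end{align*}
This proves \eqref{non1} for $d\ge6$.

\smallskip\noindent
$\bullet$ {\bf Case 2:} $d=5$.\quad
Here $\theta=\frac43$, $r=\frac{56}{15}$, $\kappa=\frac{14}5$, and $q_0'=\frac{14}9$. By \eqref{Duh}, it suffices to prove \eqref{non2}. By \eqref{rem}, we may replace $\nb z_N$ by $\Sigma_N$.

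We use \eqref{key} with $\mu=2$, Lemma \ref{LEM:Mor}, and $\|\Sigma_N\|_{L^\infty_{t,x}}\les N^{1-s}$ to get
\[
\iint|u|^{\frac83}\Sigma_N^2\le\Big(\iint|u|^2\Sigma_N^2\Big)^{\frac8{13}}\Big(\iint|u|^r\Sigma_N^2\Big)^{\frac5{13}}\les MN^{2(\frac9{13}-s)}.
\]
Next, \eqref{key} with $\mu=\frac85$ gives
\[
\big\||u|^{\frac43}\Sigma_N\big\|_{L^{14/9}_{t,x}}\le\big\||u|^{\frac45}\Sigma_N\big\|_{L^2_{t,x}}\|u\|_{L^r_{t,x}}^{\frac8{15}}\les M^{\frac{19}{35}}N^{\frac35-s}.
\]
By \eqref{crude}, the same norm is $\les M^{\frac5{14}}N^{1-s}$. The geometric mean of these two bounds with the weights $\frac{10}{13}$ and $\frac3{13}$ is $M^{\frac12}N^{\frac9{13}-s}$. Lastly, \eqref{key} with $\mu=\frac43$ gives $\||u|^{\frac23}\Sigma_N\|_{L^2_{t,x}}\les M^{\frac13}N^{\frac23-s}$. Hence, \eqref{non2} holds with $c=s-\frac9{13}$.
\end{proof}

\section{Uniform energy bound}\label{SEC:6}

Fix $w_0\in H^1$. Since $\bar f$ is also $s$-dispersed, it suffices to consider $t\ge0$. For dyadic numbers $16\le N_0<L$, let $u=u^L$ be the global $H^1$-solution with the data $\PP_{\le L}f+w_0$. Set
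\[
z=\sum_{N_0<N\le L}z_N,\qquad v=v^L=u-z,\qquad G=\N'(u)\nb z=\sum_{N_0<N\le L}G_N.
\]
Then $v(0)=\PP_{\le N_0}f+w_0$, and
\begin{equation}\label{eqy}
(i\dt+\Delta)\nb v=\N'(u)\nb v+G.
\end{equation}
We also have $i\dt v+\Delta v=\N(v)+e$, where
\begin{equation}\label{eqe}
e=\N(u)-\N(v),\qquad\nb e=G+\big(\N'(u)-\N'(v)\big)\nb v.
\end{equation}

\begin{proposition}\label{PROP:E}
If $N_0$ is sufficiently large, depending only on $d,s,C_*$, and $\|w_0\|_{H^1}$, then
\[
\sup_{L>N_0}\sup_{t\ge0}\|v^L(t)\|_{H^1}\les N_0^{1-s}.
\]
\end{proposition}

\begin{proof}
Let $c$ be as in Proposition \ref{PROP:non}. Since $s>\frac12$, we can fix $\sigma\in(\frac12,s)$ with $2\sigma-1<c$. In this proof, constants are independent of $N_0$, $L$, and $T$. By (H1) and the conservation of mass,
\begin{equation}\label{E0}
\begin{gathered}
\|z\|_{L^q_tL^b_x}\les N_0^{-s}\quad\text{for }(q,b)\in\mathfrak S,\qquad\|z\|_{L^\infty_tH^\sigma_x}+\|v\|_{L^\infty_tL^2_x}\les1,\\
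\|\nb v(0)\|_{L^2}\les N_0^{1-s},\qquad\|u(0)\|_{L^p}+\|v(0)\|_{L^p}\les1.
\end{gathered}
\end{equation}
Given $T\ge0$, let
\[
A=A(T)=N_0^{1-s}+\sup_{0\le t\le T}\|\nb v(t)\|_{L^2}.
\]
Let $I=[0,t]$ with $t\le T$. By interpolation, \eqref{M} holds with $M\sim A^{2\sigma}$. Lemma \ref{LEM:Mor} and Proposition \ref{PROP:non} give
\begin{equation}\label{E1}
\int_I\int|u|^rdxdt\les A^{2\sigma},\qquad\|G\|_{L^2_{t,x}}+\|G\|_{Z(I)}\les N_0^{-c}A^\sigma.
\end{equation}
Since $\theta\kappa=r$, we can apply Proposition \ref{PROP:lin} to \eqref{eqy}. This yields a decomposition
\begin{equation}\label{E2}
\nb v=y_1+y_2,\qquad\|y_1\|_{L^2_{t,x}}+\|y_2\|_{V^2_\Delta(I)}\les A^{1+\sigma}.
\end{equation}

The energy identities below are understood in integrated form. They follow from the standard regularization argument, since $u,v\in L^2_tW^{1,p}_x\cap L^{q_1}_{t,x}$ and $\N(u),\N(v)\in L^2_tW^{1,p'}_x\cap L^2_{t,x}$.

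\smallskip\noindent
$\bullet$ {\bf Case 1:} $d\ge6$.\quad
We have
\[
\dt E(v)=\Im\jb{\nb e,\nb v}+\Im\jb{e,\N(v)}.
\]
Using \eqref{eqe} and \eqref{Hol} with $\theta\le1$, we obtain
\[
E(v(t))-E(v(0))\les\Big|\int_I\jb{G,\nb v}dt'\Big|+\iint|z|^\theta|\nb v|^2+\iint|z|(|u|+|z|)^{1+2\theta}.
\]
By \eqref{E1} and \eqref{E2}, the first term is $\les N_0^{-c}A^{1+2\sigma}$. By \eqref{E0} and \eqref{E2}, the second term is at most a constant times
\[
\|z\|_{L^\infty_{t,x}}^\theta\|y_1\|_{L^2_{t,x}}^2+\|z\|_{L^{q_1}_{t,x}}^\theta\|y_2\|_{L^{q_0}_{t,x}}^2\les N_0^{-\theta s}A^{2+2\sigma}.
\]
For the third term, define $b$ by
\[
1-\frac1b=\frac{1+2\theta}r=\frac{d(d+6)}{2(d+2)(d-1)}.
\]
This number lies between $\frac1{q_0'}=\frac{d+4}{2(d+2)}$ and $1$, so $q_0\le b<\infty$. Also, $r\ge q_0$. Hence, \eqref{E0} and \eqref{E1} bound the third term by
\[
\|z\|_{L^b_{t,x}}\big(\|u\|_{L^r_{t,x}}+\|z\|_{L^r_{t,x}}\big)^{1+2\theta}\les N_0^{-s}A^{2\sigma}.
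\]

\smallskip\noindent
$\bullet$ {\bf Case 2:} $d=5$.\quad
As in \cite{OOP}, we use the modified energy
\[
\mathcal E=\frac12\|\nb v\|_{L^2}^2+\frac1p\|u\|_{L^p}^p=E(u)-\Re\jb{\nb u,\nb z}+\frac12\|\nb z\|_{L^2}^2.
\]
It satisfies $\dt\mathcal E=-\Im\jb{\nb\N(u),\nb z}$. By \eqref{non2} and \eqref{E2},
\[
\mathcal E(t)-\mathcal E(0)\les\iint|u|^\theta|\nb z|(|y_1|+|y_2|)+\iint|u|^\theta|\nb z|^2\les N_0^{-c}A^{1+2\sigma}.
\]

\smallskip
In both cases, we have shown that
\begin{equation}\label{E3}
A^2\le C_0\Big(N_0^{2-2s}+N_0^{-c}A^{1+2\sigma}+N_0^{-\theta s}A^{2+2\sigma}\Big).
\end{equation}
By enlarging $C_0$, we may assume that $A(0)^2\le C_0N_0^{2-2s}$. Suppose that $A^2\le4C_0N_0^{2-2s}$. Our choice of $\sigma$ and the inequality $2(1-s)<\theta$ give
\[
(2\sigma-1)(1-s)<c,\qquad2\sigma(1-s)<\theta s.
\]
Thus, the last two terms in \eqref{E3} are $o(N_0^{2-2s})$ as $N_0\to\infty$. For large $N_0$, we conclude that $A^2\le2C_0N_0^{2-2s}$. Since $A(T)$ is continuous, this bound holds for all $T\ge0$.
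\end{proof}

\section{Proof of Theorem \ref{THM:3}}\label{SEC:7}

Fix $N_0$ as in Proposition \ref{PROP:E}, and let $R$ be the resulting bound on $\|v^L(t)\|_{H^1}$. Constants may now depend on $N_0$, $R$, $f$, and $w_0$, but not on $L$. In particular, \eqref{M} holds with $M\les1$ on every compact interval in $[0,\infty)$.

\subsection{Uniform space-time bounds}
We claim that
\begin{equation}\label{ST}
\|v^L\|_{L^{q_1}([0,T]\times\R^d)}+\|\nb v^L\|_{V^2_\Delta([0,T])}\les1,
\end{equation}
uniformly in $L$ and $T$.

Let $\eps\in(0,1)$. There is a partition of $[0,\infty)$ into finitely many intervals, independent of $L$, such that
\begin{equation}\label{small}
\|z\|_{L^{q_1}(I\times\R^d)}+\|G\|_{Z(I)}\le\eps
\end{equation}
for every compact interval $I$ contained in the closure of one of them. Indeed, by (H1) and \eqref{non1}, the frequencies $N>N_1$ contribute $O(N_1^{-c})$ on any interval. For the finitely many remaining frequencies, \eqref{Duh} and \eqref{Vk} give
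\[
\|G_N\|_{Z(I)}\les\|\nb z_N\|_{L^{b_0}(I\times\R^d)}.
\]
The norms of $\nb z_N$ in $L^{b_0}_{t,x}$ and of $z_N$ in $L^{q_1}_{t,x}$ can be made small by subdividing the time axis.

Let $I=[t_0,t]$ satisfy \eqref{small}, and suppose that
\begin{equation}\label{boot}
\|v\|_{L^{q_1}(I\times\R^d)}\le\Lambda(R)+2.
\end{equation}
Since $u$ is an $H^1$-solution, $\nb v$ belongs to $V^2_\Delta(I)$. On any compact $I'\subset I$, \eqref{eqy}, \eqref{Duh}, and \eqref{crit} give
\[
\|\nb v\|_{V^2_\Delta(I')}\les R+1+\|u\|_{L^{q_1}(I'\times\R^d)}^\theta\|\nb v\|_{V^2_\Delta(I')}.
\]
Dividing $I$ into a bounded number of intervals on which the $L^{q_1}_{t,x}$-norm of $u$ is small, we obtain
\begin{equation}\label{Vb}
\|\nb v\|_{V^2_\Delta(I)}\les1
\end{equation}
with a constant independent of $\eps$.

Let $w=-i\I[e]$. By \eqref{eqe}, \eqref{Hol}, \eqref{crit}, \eqref{small}, and \eqref{Vb},
\[
\|w\|_{L^{q_1}_{t,x}}+\|\nb w\|_{V^2_\Delta(I)}\les\|\nb e\|_{Z(I)}\les\eps^{\theta_0}.
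\]
The function $v_*=v-w\in C(I;H^1)$ satisfies $v_*(t_0)=v(t_0)$ and
\[
i\dt v_*+\Delta v_*=\N(v_*)+e_*,\qquad e_*=\N(v)-\N(v_*).
\]
Since $\nb e_*=\N'(v_*)\nb w+(\N'(v)-\N'(v_*))\nb v$, another application of \eqref{Hol} and \eqref{crit} gives
\[
\|\nb e_*\|_{L^2_tL^{p'}_x}\les\eps^{\theta_0^2}.
\]
Fix $\eps$ so small that $\|w\|_{L^{q_1}_{t,x}}\le\frac12$ and Lemma \ref{LEM:known}\,(ii) applies to $v_*$ with the parameters $R+1$ and $\Lambda(R)+3$. Combining both parts of Lemma \ref{LEM:known}, we improve \eqref{boot} to $\|v\|_{L^{q_1}(I\times\R^d)}\le\Lambda(R)+1$. By continuity in $t$, this bound and \eqref{Vb} hold throughout each interval of the partition. Summing over the partition proves \eqref{ST}.

\subsection{Existence and scattering}
By \eqref{ST} and (H1), the functions $u^L$ are bounded in $L^{q_1}([0,\infty)\times\R^d)$. Given $L,L'$, divide $[0,\infty)$ into a bounded number of intervals on which both $u^L$ and $u^{L'}$ are small in this norm. The Strichartz estimates then give
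\[
\|u^L-u^{L'}\|_{L^\infty_tL^2_x\cap L^{q_0}_{t,x}}\les\|\PP_{\le L}f-\PP_{\le L'}f\|_{L^2}.
\]
Hence, $u^L$ converges in these norms to a function $u\in C([0,\infty);L^2)$, and $u\in L^{q_1}_{t,x}$ by Fatou's lemma. Moreover, $\N(u^L)\to\N(u)$ in $L^{q_0'}_{t,x}$. Thus, $u$ solves the Duhamel formulation of \eqref{NLS} with $u(0)=f+w_0$, and (iii) holds.

Let $F(t)=S(-t)u(t)-f$. It is the uniform limit in $L^2$ of the functions $S(-t)v^L(t)-\PP_{\le N_0}f$. By \eqref{ST} and weak lower semicontinuity, $\nb F$ is bounded in $L^2$ and has finite $2$-variation on $[0,\infty)$. A function of finite $2$-variation has one-sided limits at every point and a limit at infinity. Since $F$ is continuous in $L^2$, these one-sided limits agree with the values of $\nb F$. Hence, $F\in C([0,\infty);H^1)$. Since $\N(u)\in L^{q_0'}_{t,x}$, the function $F(t)$ also converges in $L^2$ as $t\to\infty$. Therefore, it converges in $H^1$ to some $w_+$. Together with the same argument for negative times, this proves (ii) and the existence in (i).

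\subsection{Uniqueness}
By (H1), we have $S(t)f\in C(\R;L^2\cap L^p)$. Let $u_1,u_2\in S(t)f+C(I;H^1)$ be two solutions on a compact interval $I$ which agree at $t_0\in I$. Then $V=|u_1|^\theta+|u_2|^\theta$ belongs to $C(I;L^{\frac d2})$. Given $\eta>0$, we can therefore write $V=V_1+V_2$ with $\|V_1\|_{L^\infty_tL^{d/2}_x}\le\eta$ and $\|V_2\|_{L^\infty_{t,x}}\le C_\eta$. On a subinterval $I'\ni t_0$, the endpoint Strichartz estimates \cite{KT} give
\[
\|u_1-u_2\|_{L^2_tL^p_x\cap L^\infty_tL^2_x}\les\eta\|u_1-u_2\|_{L^2_tL^p_x}+C_\eta|I'|\,\|u_1-u_2\|_{L^\infty_tL^2_x}.
\]
All these norms are finite. Choosing first $\eta$ and then $|I'|$ small, we obtain $u_1=u_2$ on $I'$, and by iteration on $I$. The proof of Theorem \ref{THM:3}, and with it the proof of Theorems \ref{THM:1} and \ref{THM:2}, is complete. \qed

\end{document}
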